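\documentclass{amsart}
\usepackage{amssymb,array}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\PP{\mathbb P}
\newcommand\M{\mathcal M}
\newcommand\OA{O_{\mathbb A}}
\newcommand\dg{\rightarrowtail}
\DeclareMathOperator\discr{discr}
\DeclareMathOperator\rank{rk}

\title{Equisingular strata of irreducible plane sextics, by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Akyol--Degtyarev deformation classification of
irreducible simple plane sextics that are non-special or have one torus
structure. Like the original proof, it takes the maximizing curves as known.
The enumeration of some three thousand other sets of singularities is
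replaced with an argument carried out in full in the text.
\end{abstract}

\maketitle

\section{Introduction}

All curves and surfaces below are complex.

The purpose of this paper is a new proof of the two classification theorems
of A.~Akyol and A.~Degtyarev~\cite{AD}, reproduced here as
Theorems~\ref{th.main} and~\ref{th.torus}. For non-special and for $1$-torus
irreducible sextics, they tell which sets of simple singularities occur, how
many deformation families each set has, and whether there are real curves.

The approach to sextics through $K3$-surfaces goes back to
U.~Persson~\cite{Persson}. Using V.~Nikulin's discriminant
forms~\cite{Nikulin}, T.~Urabe~\cite{Urabe} and J.-G.~Yang~\cite{Yang}
determined the possible sets of singularities; those of torus type were listed
by M.~Oka and D.~T.~Pho~\cite{OP}. Degtyarev~\cite{JAG,Oka} translated the
deformation problem into lattice theory, and I.~Shimada~\cite{Shimada} solved
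it for the maximizing curves, those of total Milnor number $\mu=19$. For
$\mu\le18$, the proof in~\cite{AD} generates $2996$ non-special and $105$
torus sets of singularities and goes through them three times. The sets are
compared with the perturbations of the maximizing ones, their
Miranda--Morrison groups~\cite{MM} are computed, and they are compared with the
symmetric perturbations of real maximizing curves. The sets left over are
treated separately. Later work on such problems, by Shimada~\cite{Elliptic} and
\c{C}.~G\"une\c{s} Akta\c{s}~\cite{GA1,GA2}, has developed these steps into
general algorithms.

We make none of these enumerations. Each singular point contributes an explicit
summand to the $p$-adic transcendental lattice, and what remains is, for odd
$p$, unimodular of known rank and determinant. An odd prime matters only if
this rank is at most one, which can happen only for $p=3,5,7$. From this
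description we read off three things: which singular points can be merged, the
spinor norms of the symmetries of the Dynkin graph, and a vector of square
$2k$, with $k\mid30$ or $k=9$, whose reflection is a real structure. Some
case analysis remains, and all of it is written out. Neither the local tables
of~\cite{MM} nor any information on real maximizing curves is needed for
$\mu\le18$.

The general tools are not new. Proposition~\ref{prop.spinor} is the
Eichler--Kneser theory of spinor genera in the form given to it
in~\cite{MM,Elliptic}, and it was first applied to sextics in~\cite{AD}.
Lemma~\ref{lem.Torelli} is a special case of the reality criterion
of~\cite{AD}. Reflections serve as real structures for a few sets in~\cite{AD}
and systematically in~\cite{GA1,GA2}. We prove both statements. The case
$\mu=19$ is quoted (Theorem~\ref{th.max}), exactly as it is in~\cite{AD}, and
we claim no simplification of it. No result proved in~\cite{AD} is used.

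\subsection{Contents of the paper}
Section~\ref{S.results} contains the lists and the statements. The
arithmetical tools are collected in \S\ref{S.lattices}. In
\S\ref{S.class} we find the nonempty strata and count their components up to
complex conjugation. Real curves are constructed in \S\ref{S.real}, which
finishes the proofs.

\section{Principal results}\label{S.results}

\subsection{Notation}
A \emph{set of singularities} $S$ is a negative definite root lattice; its
indecomposable summands are its \emph{points}, and $\mu=\rank S$. A phrase
such as ``$S$ contains $2A_2$'' always refers to whole points. We write
$S'\dg S$, and say that $S'$ \emph{degenerates} to $S$, if the Dynkin graph of
$S'$ is an induced subgraph of that of~$S$. It is convenient to put
$A_0=D_0=0$, $D_2=2A_1$, $D_3=A_3$.

For a point $P$, let $m(P)=|\det P|$. This is $m$ for $A_{m-1}$, $4$ for
$D_j$, and $9-j$ for $E_j$. If a prime $p$ divides $m(P)$, we call $P$ a
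\emph{$p$-point}; the $2$-points are also called \emph{even}. Let $\ell_p$ be
the number of $p$-points, a point $D_{2j}$, $j\ge2$, being counted twice in
$\ell_2$, and let $e$ be the number of points $E_6$. Put
\[
n=21-\mu,\qquad \delta=\tfrac12(\mu+\ell_2),
\]
and, for odd $p$,
\[
u_p=n-\ell_p,\qquad d_p=\pm\prod_{p\nmid m(P)}m(P),
\]
with the sign $(-1)^e$ for $p=3$ and $+$ otherwise. Thus
$\delta(A_{m-1})=\lfloor m/2\rfloor$, $\delta(D_j)=\lfloor j/2\rfloor+1$ for
$j\ge2$, $\delta(E_6)=3$, and $\delta(E_7)=\delta(E_8)=4$. The \emph{weight}
is the additive function with $w(A_{3i-1})=i$, $w(E_6)=2$, and $w=0$ on the
other points.

\subsection{Simple sextics}
A sextic $C\subset\PP^2$ is \emph{simple} if its singularities are of types
$A$, $D$, $E$. An irreducible sextic is \emph{non-special} if
$\pi_1(\PP^2\setminus C)$ has no dihedral quotient of order $\ge6$. It is
\emph{$1$-torus} if its equation can be written as $f_2^3+f_3^2=0$,
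$\deg f_i=i$, in essentially one way. The simple sextics of these two kinds
with a given set of singularities form spaces $\M_1(S)$ and $\M_3(S)$,
respectively. We denote by $r$ the number of connected components preserved by
the complex conjugation, and by $c$ the number of pairs that it interchanges.

\subsection{Lists}
Tables~\ref{tab.max}--\ref{tab.torus} are those of~\cite{AD}, regrouped. The
first one records earlier results.

\begin{theorem}[Yang~\cite{Yang}, Shimada~\cite{Shimada}]\label{th.max}
If $\mu=19$, then $\M_1(S)\ne\varnothing$ exactly for the sets in
Table~\ref{tab.max}, and $(r,c)$ is as shown there.
\end{theorem}

\begin{table}
\caption{Non-special sextics with $\mu=19$}\label{tab.max}
\small\binoppenalty=10000
\begin{tabular}{c>{\raggedright\arraybackslash}p{.86\textwidth}}
\hline
$(r,c)$&Sets of singularities\\\hline
$(1,0)$&
$2E_8+A_3$, $2E_8+A_2+A_1$, $E_8+E_7+2A_2$, $E_8+E_6+D_5$,
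$E_8+E_6+A_4+A_1$, $E_8+E_6+A_3+A_2$, $E_8+D_{11}$, $E_8+D_9+A_2$,
$E_8+D_7+A_4$, $E_8+D_5+A_4+A_2$, $E_8+A_9+A_2$, $E_8+A_8+A_3$,
$E_8+A_7+2A_2$, $E_8+A_6+A_3+A_2$, $E_8+A_6+2A_2+A_1$, $E_8+A_4+A_3+2A_2$,
$E_7+2E_6$, $E_7+2A_4+2A_2$, $2E_6+A_7$, $2E_6+A_6+A_1$, $2E_6+A_4+A_3$,
$E_6+D_{13}$, $E_6+D_{11}+A_2$, $E_6+D_9+A_4$, $E_6+D_7+A_6$,
$E_6+D_5+2A_4$, $E_6+A_6+A_4+A_3$, $D_{19}$, $D_{17}+A_2$, $D_{15}+A_4$,
$D_{13}+A_4+A_2$, $D_{11}+A_8$, $D_{11}+A_6+A_2$, $D_{11}+A_4+2A_2$,
$D_9+A_{10}$, $D_9+A_6+A_4$, $D_9+2A_4+A_2$, $D_7+A_6+A_4+A_2$,
$D_5+A_{12}+A_2$, $D_5+A_{10}+2A_2$, $D_5+A_6+A_4+2A_2$,
$A_{12}+A_4+A_3$, $A_{10}+A_4+A_3+A_2$, $A_7+2A_4+2A_2$\\\hline
$(2,0)$&
$E_8+A_5+A_4+A_2$, $E_7+E_6+A_4+A_2$, $E_7+A_{10}+A_2$, $E_7+A_6+A_4+A_2$,
$E_6+D_5+A_6+A_2$, $E_6+A_{10}+A_3$, $E_6+A_7+A_4+A_2$, $E_6+A_5+2A_4$,
$D_7+A_8+A_4$, $D_5+A_6+2A_4$, $A_{19}$, $A_{16}+A_3$, $A_{13}+A_4+A_2$,
$A_{11}+2A_4$, $A_{10}+A_9$, $A_{10}+A_7+A_2$, $A_{10}+A_5+A_4$,
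$A_{10}+A_4+2A_2+A_1$, $A_7+A_6+A_4+A_2$, $2A_6+A_4+A_2+A_1$,
$A_6+A_5+2A_4$\\\hline
$(1,1)$&
$E_8+A_{10}+A_1$, $E_8+A_8+A_2+A_1$, $E_8+A_6+A_4+A_1$, $E_6+D_5+A_8$,
$E_6+A_{10}+A_2+A_1$, $E_6+A_9+A_4$, $E_6+A_8+A_4+A_1$,
$E_6+A_6+A_4+A_2+A_1$, $D_7+A_{12}$, $D_5+A_{10}+A_4$, $D_5+A_8+A_4+A_2$,
$A_{18}+A_1$, $A_{16}+A_2+A_1$, $A_{12}+A_6+A_1$, $A_{12}+A_4+A_2+A_1$,
$A_{10}+A_8+A_1$, $A_{10}+A_6+A_2+A_1$, $A_{10}+2A_4+A_1$, $A_9+A_6+A_4$,
$A_8+A_6+A_4+A_1$\\\hline
$(0,1)$&
$E_8+E_7+A_4$, $E_8+E_6+A_5$, $E_8+D_5+A_6$, $E_8+A_{11}$, $E_8+A_7+A_4$,
$E_8+A_6+A_5$, $E_7+E_6+A_6$, $E_7+A_{12}$, $E_7+A_8+A_4$, $E_7+2A_6$,
$E_6+A_{13}$, $E_6+A_{12}+A_1$, $E_6+A_7+A_6$, $D_{13}+A_6$,
$D_7+A_{10}+A_2$, $D_7+2A_6$, $D_5+A_{14}$, $D_5+A_8+A_6$, $A_{15}+A_4$,
$A_{12}+A_7$, $A_{10}+A_6+A_3$, $A_8+A_7+A_4$, $A_7+2A_6$\\\hline
$(0,2)$&$A_{13}+A_6$\\\hline
$(0,3)$&$A_{14}+A_4+A_1$\\\hline
\end{tabular}
\end{table}

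\begin{table}
\caption{Exceptional sets with $\mu\le18$ (for $p$, see
\S\ref{s.exceptional})}\label{tab.exc}
\small\binoppenalty=10000
\begin{tabular}{cc>{\raggedright\arraybackslash}p{.78\textwidth}}
\hline
$(r,c)$&$p$&Sets of singularities\\\hline
$(0,1)$&$2$&$E_7+A_7+A_4$, $2A_7+A_4$\\
$(0,1)$&$3$&$E_8+2A_5$, $E_7+E_6+A_5$, $E_6+A_{11}+A_1$, $E_6+A_7+A_5$,
 $E_6+A_6+A_5+A_1$, $E_6+2A_5+A_1$\\
$(0,1)$&$7$&$D_6+2A_6$, $D_5+2A_6+A_1$, $3A_6$, $2A_6+2A_3$\\
$(2,0)$&$5$&$2A_9$\\
$(1,0)$&&$A_7+A_6+A_5$\\\hline
\end{tabular}
\end{table}

\begin{table}
\caption{$1$-torus sextics with $\mu=19$}\label{tab.torus}
\small
\begin{tabular}{lll}
\hline
$(3E_6)+A_1$&$(E_6+A_8+A_2)+A_2+A_1$&$(2A_8)+A_3$\\
$(2E_6+A_5)+A_2$&$(E_6+A_5+2A_2)+A_4$&$(A_{11}+2A_2)+A_4$\\
$(2E_6+2A_2)+A_3$&$(A_{17})+A_2$&$(A_8+A_5+A_2)+A_4$\\
$(E_6+A_{11})+A_2$&$(A_{14}+A_2)+A_3$&$(A_8+3A_2)+D_5$\\
$(E_6+A_8+A_2)+A_3$&$(A_{14}+A_2)+A_2+A_1$&$(A_8+3A_2)+A_4+A_1$\\\hline
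\end{tabular}
\end{table}

\subsection{Statements}
Both theorems are due to Akyol and Degtyarev.

\begin{theorem}[see \S\ref{s.exist}, \S\ref{s.connected},
\S\ref{s.exceptional}, and \S\ref{s.real.main}]\label{th.main}
One has $\M_1(S)\ne\varnothing$ if and only if $S$ degenerates to a set in
Table~\ref{tab.max} or is one of the six sets
\[
2D_8\dg D_9+D_8\dg2D_9,\qquad 2D_4+4A_2\dg D_7+D_4+3A_2\dg2D_7+2A_2.
\]
For the sets in Tables~\ref{tab.max} and~\ref{tab.exc}, the pair $(r,c)$ is
the one indicated. Every other nonempty space $\M_1(S)$ is connected and
contains a real curve.
\end{theorem}

\begin{theorem}[see \S\ref{s.torus}, \S\ref{s.connected}, and
\S\ref{s.real.torus}]\label{th.torus}
One has $\M_3(S)\ne\varnothing$ if and only if $w(S)\ge6$ and $S$ degenerates
to a set in Table~\ref{tab.torus}. If, in addition, $\mu\le18$, then
$\M_3(S)$ is connected and contains a real curve.
\end{theorem}

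\section{Integral lattices}\label{S.lattices}

\subsection{Discriminant forms (see~\cite{Nikulin})}
Lattices are even and nondegenerate, and $L$ is the unimodular lattice of
signature $(3,19)$. We write $N_p=N\otimes\Z_p$, $\discr N=N^\vee\!/N$,
$q(x)=\frac12x^2$, and $t_a(x)=x-(x\cdot a)a/q(a)$. For $p$-adic numbers,
$x\sim y$ means that $x/y$ is a square. We use three facts
from~\cite[\S\S1.5, 1.6, 1.9, 1.10, 1.12]{Nikulin}.
\begin{enumerate}
\item[(N1)] Unimodular lattices containing $N$ primitively, with orthogonal
complement $T$, are obtained by gluing along anti-isometries
$\discr N\to\discr T$. A pair of isometries of $N$ and $T$ extends if and only
if it respects the gluing.
\item[(N2)] A $\Z_p$-lattice is determined by its rank, determinant, and
discriminant form, and each automorphism of this form lifts to an isometry.
The lattice is the sum of a unimodular one and a \emph{minimal} one, in which
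all products are divisible by~$p$. A minimal lattice is determined by its
discriminant form, unless $p=2$ and the form has a summand
$\langle\pm\frac12\rangle$; then there are two, with determinants differing by
a factor of~$5$.
\item[(N3)] Let $N$ have signature $(1,21-n)$, and let $\discr N$ have a
summand $\langle\frac12\rangle$. Then $N$ embeds primitively in $L$ if and
only if $n\ge2$, the group $\discr N_2$ is generated by $n$ elements, and for
each odd $p$ there is a $\Z_p$-lattice of rank $n$, determinant
$(-1)^n|\det N|$, and discriminant form $-\discr N_p$.
\end{enumerate}

\subsection{Root lattices}\label{s.root}
We attach to $S$ a minimal $\Z_p$-lattice $W_p$ with discriminant form
$-\discr S_p$. It is an orthogonal sum over the $p$-points. For odd $p$, the
summand of $P$ is $\Z_pf_P$, where
\[
f_P^2=-m\ \text{ for }A_{m-1},\qquad f_P^2=3\ \text{ for }E_6.
\]
For $p=2$, the form $q$ on the summand is
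\begin{equation}\label{eq.W2}
\begin{aligned}
A_{m-1}&:\ \tfrac12m(m-1)y^2,&\qquad D_j,\ j\equiv2\bmod4&:\ \tfrac12j(y^2+z^2),\\
E_7&:\ 3y^2,& D_j,\ j\equiv4\bmod8&:\ 2(y^2+yz+z^2),\\
D_j,\ j\text{ odd}&:\ 2jy^2,& D_j,\ j\equiv0\bmod8&:\ 2yz,
\end{aligned}
\end{equation}
and a generator of a summand of rank one is again denoted by~$f_P$. Indeed,
the standard generators of $-\discr P$ have square $(m-1)/m$ for $A_{m-1}$,
$4/3$ for $E_6$, $3/2$ for $E_7$, and $j/4$ for $D_j$ (the two spinor classes).

A \emph{symmetry} of $S$ is an automorphism of its Dynkin graph. The group
$O(S)$ is generated by the symmetries and the Weyl group, which acts trivially
on $\discr S$. Let $P\cong Q$ be $p$-points of type $A$ or $E_6$. The
\emph{flip} of the graph of $P$ acts on $\discr W_p$ as the reflection
in~$f_P$, and the \emph{swap} of $P$ and $Q$ acts as the reflection in
$f_P-f_Q$. The flip of $D_j$, $j\ge2$, which interchanges the spinor classes,
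acts as the reflection in the vector $y=1$ or $(y,z)=(1,-1)$
of~\eqref{eq.W2}.

\begin{lemma}\label{lem.monotone}
If $S'\dg S$, then $\delta(S')\le\delta(S)$ and $u_p(S')\ge u_p(S)$ for odd
$p$. If $u_p(S')=u_p(S)$, then $d_p(S')\sim d_p(S)$.
\end{lemma}

\begin{proof}
The number $\ell_2$ is the corank of the Gram matrix modulo~$2$, so deleting a
vertex changes it by at most one. For odd $p$, glue $S_p$ to~$W_p$. The result
is unimodular, of rank $\mu+\ell_p$ and determinant $(-1)^{\mu+\ell_p}d_p$. It
contains $S'_p$ primitively, and the complement is the sum of $W_p(S')$ and a
unimodular lattice of rank $u_p(S')-u_p(S)$. If this rank is zero, the same
determinant can be computed from~$S'$.
\end{proof}

\subsection{Spinor norms}\label{s.spinor}
Let $T$ be a lattice of signature $(2,n-2)$, $n\ge3$, and $V=T\otimes\Q$.
Normalize the spinor norm by $\theta(t_a)=-q(a)$ modulo squares. Then the
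subgroup $O_+(V)\subset O(V)$ preserving the orientation of positive definite
planes is given by $\theta>0$. Let $\OA$ be the group of families $g=(g_p)$,
$g_p\in O(V\otimes\Q_p)$, with $g_p\in O(T_p)$ for almost all~$p$. Let $\nu(g)$
be the product of the primes $p$ for which $\theta(g_p)$ has odd valuation.
Define a homomorphism
\[
\gamma\colon\OA\to\Gamma=\prod_p\Gamma_p,\quad
\Gamma_p=\{\pm1\}\times\Z_p^\times/(\Z_p^\times)^2,\quad
\gamma(g)_p=\bigl(\det g_p,\ \theta(g_p)/\nu(g)\bigr).
\]
It maps $O(V)$ onto the diagonal subgroup $\Delta=\{\pm1\}\times\{\pm1\}$, and
$O_+(V)$ onto $\Delta_+=\{\pm1\}\times\{1\}$. We denote by $\chi_p(g)=\pm1$
the Legendre symbol of the unit class $\theta(g_p)/\nu(g)$ if $p$ is odd, and
its residue modulo~$4$ if $p=2$.

\begin{proposition}[cf.~\cite{MM,Elliptic}]\label{prop.spinor}
For an open subgroup $K\subset\prod O(T_p)$, the map $\gamma$ induces
bijections
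\[
O_+(V)\backslash\OA/K=\Gamma/\gamma(K)\Delta_+,\qquad
O(V)\backslash\OA/K=\Gamma/\gamma(K)\Delta.
\]
\end{proposition}

\begin{proof}
As $V$ is indefinite and $n\ge3$, the spinor norm takes all values on $SO(V)$
and on each $SO(V\otimes\Q_p)$, and the kernel $O'(V)$ of $(\det,\theta)$ is
dense in its adelic counterpart $O'_{\mathbb A}$ (strong approximation); see
\cite[91:6, 101:8, 104:4]{OMeara}. For almost all $p$, the reflections of $T_p$
generate~$\Gamma_p$. Hence $\gamma$ is onto and its kernel lies in
$O_+(V)O'_{\mathbb A}$. If $\gamma(g')=\gamma(g)$, the density gives
$g'g^{-1}\in O_+(V)\,gKg^{-1}$, that is, $g'\in O_+(V)gK$.
\end{proof}

\section{The deformation classification}\label{S.class}

\subsection{The homological type}
A \emph{homological type} is an embedding $S\oplus\Z h\subset L$, $h^2=2$,
whose primitive hull $\tilde S_h$ contains no root orthogonal to $h$ outside
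$S$ and no vector $v$ with $v^2=0$, $v\cdot h=1$. Isomorphisms are required to
preserve $h$ and the sublattice~$S$. The \emph{kernel} of the type is
$\tilde S_h/(S\oplus\Z h)$, and its \emph{transcendental lattice} is
$T=\tilde S_h^\perp$, of signature $(2,n-2)$. An \emph{orientation} is an
orientation of the positive definite planes in $T\otimes\R$. A simple sextic
has an oriented homological type, formed by the exceptional curves, the class
of a line, and the holomorphic form on the resolved double plane.

\begin{theorem}[Degtyarev~\cite{JAG,Oka}]\label{th.reduction}
This construction identifies the components of $\M_1(S)$ and $\M_3(S)$ with the
isomorphism classes of oriented homological types with kernel $0$ and $\Z/3$,
respectively. Complex conjugation reverses the orientation.
\end{theorem}

For these kernels $\Z h$ is an orthogonal summand of $\tilde S_h$, so the
condition on $v$ holds automatically. By (N2),
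\begin{equation}\label{eq.T2}
T_2=\Z_2f_0\oplus W_2\oplus U_2,\qquad q(f_0)=c_0\in\{3,7\},\quad
\rank U_2=20-2\delta,
\end{equation}
and, for an odd prime $p$ not dividing the order of the kernel,
\begin{equation}\label{eq.Tp}
T_p=W_p\oplus U_p,\qquad\rank U_p=u_p,\quad\det U_p\sim(-1)^{u_p}2d_p.
\end{equation}
Here the $U_p$ are unimodular, and the decompositions can be chosen compatible
with the gluing. The determinant is found from
$\det T\sim(-1)^n2\prod m(P)$. Now (N3) shows that $\M_1(S)\ne\varnothing$ if
and only if $S$ is \emph{admissible}, in the following sense:
\begin{equation}\label{eq.adm}
\mu\le19,\quad\delta\le10,\quad\text{and, for each odd $p$, either $u_p>0$, or
$u_p=0$ and $2d_p\sim1$.}
\end{equation}
If $S'\dg S$ and $S$ is admissible, then so is $S'$, by
Lemma~\ref{lem.monotone}.

For $\mu\le18$, call an odd prime \emph{critical} if $\rank U_p\le1$.

\begin{lemma}\label{lem.critical}
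Let $S$ be admissible and $\mu\le18$. A critical prime $p$ is $3$, $5$, or
$7$, and $S$ has at least two $p$-points. Moreover:
\begin{enumerate}
\item if $7$ is critical, then $S=2A_6+R$ with $\rank R=6$, and no other prime
is critical, except $3$ for $S=2A_6+2A_2+2A_1$;
\item if $5$ is critical, then $S$ contains $2A_4$ or $A_9+A_4$, or else $S$
is $2A_9$ or $A_{14}+A_4$ and $3$ is not critical.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\ell_p\ge20-\mu\ge2$, and a $p$-point has rank at least $p-1$.
Comparing ranks gives everything, once $2A_6+3A_2$ is discarded: there $u_3=0$
and $2d_3=98\not\sim1$.
\end{proof}

\subsection{Proof of Theorem~\ref{th.main}: existence}\label{s.exist}

\begin{proposition}\label{prop.move}
An admissible set $S$ with $\mu\le18$, other than $2D_9$ and $2D_7+2A_2$,
degenerates to an admissible set of larger rank.
\end{proposition}

\begin{proof}
We add one vertex to the graph by one of the \emph{moves}
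\begin{gather*}
A_{a-1}+A_{b-1}\to A_{a+b-1},\quad D_j+A_{m-1}\to D_{j+m},\quad
D_5\to E_6,\quad E_6\to E_7,\\
E_7,\ D_7,\ A_7,\ E_6+A_1,\ D_5+A_2,\ A_6+A_1,\ A_4+A_3,\ A_4+A_2+A_1\to E_8.
\end{gather*}
Let $p$ be odd. A move that consumes a $p$-point lowers $\ell_p$ by one, so it
preserves $u_p$ and, by Lemma~\ref{lem.monotone}, condition~\eqref{eq.adm}
at~$p$. A move that neither consumes nor creates a $p$-point lowers $u_p$ by
one. Finally, $u_p>0$ whenever there is only one $p$-point, and there cannot be
two if $p\ge11$. Hence the result of a move is admissible provided that
\begin{itemize}
\item it has $\delta\le10$,
\item the move consumes a $p$-point for each critical $p$, and
\item if it creates a $p$-point, $p\in\{3,5,7\}$, without consuming one, then
$S$ has no $p$-points.
\end{itemize}
Each move chosen below meets these conditions or leads to a set in
Table~\ref{tab.max}. Moves raise $\delta$ by at most one, and those that we
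apply when $\delta=10$ preserve it. Note that $\delta=10$ implies
$\ell_2=20-\mu\ge2$. The symbol $D_{2j}$ includes $D_2=2A_1$.

\smallskip\noindent\emph{Case 1: two critical primes.}
For $2A_6+2A_2+2A_1$ use $A_6+A_1\to E_8$. Otherwise $S$ contains $2A_4$ or
$A_9+A_4$, and the remaining points, of total rank $\le10$, include two
$3$-points. If there is an $A_5$, use $A_5+A_4\to A_{10}$. If not, there is an
$A_2$; use $A_4+A_2\to A_7$ if $\delta<10$, and $A_4+A_2+A_1\to E_8$ if there
is an $A_1$. This leaves $S=2A_4+2A_2+R$ with $R=D_6$, $2A_3$, or $D_4+A_2$. In
the first two cases $R\dg E_7$ or $A_7$, which gives a set in
Table~\ref{tab.max}. The third violates~\eqref{eq.adm} at $p=3$.

\smallskip\noindent\emph{Case 2: at most one critical prime and $\delta<10$.}
If no prime is critical, add a point $A_1$. If $p$ is critical, apply
$A_{m-1}\to D_m$ or $E_6\to E_7$ to a $p$-point.

\smallskip
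From now on, at most one prime is critical and $\delta=10$.

\smallskip\noindent\emph{Case 3: $7$ is critical.}
The set $R$ in Lemma~\ref{lem.critical} contains $A_1$, $A_3$, or $D_{2j}$.
Merge this with $A_6$ into $E_8$, $A_{10}$, or $D_{2j+7}$.

\smallskip\noindent\emph{Case 4: $5$ is critical.}
Use $2A_9\to A_{19}$ if there is no $A_4$. Otherwise merge $A_4$ with $D_{2j}$,
$A_3$, $A_5$, or $A_7$ into $D_{2j+5}$, $E_8$, $A_{10}$, or $A_{12}$. One of
these is possible if $S$ has a $7$-point, as then the even points have total
rank $\le4$. If none is possible and there is an $A_1$, use $A_4+A_1\to A_6$.
The only remaining sets are $2D_5+2A_4$ and $D_5+A_9+A_4$; use $D_5\to E_6$.

\smallskip\noindent\emph{Case 5: neither $5$ nor $7$ is critical, and there is
an $A_5$.} Use $A_5\to A_6$ if there is no $7$-point. Otherwise use
$A_6+A_5\to A_{12}$ or, for $S=A_{13}+A_5$, pass to $A_{19}$.

\smallskip\noindent\emph{Case 6: $3$ is critical; there is an $A_2$ but no
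$A_5$.} If possible, merge $A_2$ with $D_{2j}$, $D_5$, $A_7$, $A_9$, or
$A_4+A_1$ into $D_{2j+3}$, $E_8$, $A_{10}$, $A_{12}$, or $E_8$. Assume that
this is impossible. If there is an $A_1$, then there is no $5$-point (the set
$A_{14}+A_2+2A_1$ contains $D_2$), and we use $A_2+A_1\to A_4$. If there is an
$A_3$ but no $A_1$, use $A_3+A_2\to A_6$. Indeed, a $7$-point, together with a
second even point and a second $3$-point, would force $S=A_6+2A_3+3A_2$, which
violates~\eqref{eq.adm} at $p=3$. Otherwise all even points have rank $\ge7$,
and $S$ consists of $2A_2$ and two points of types $D_7$, $E_7$. Then
$S=2D_7+2A_2$ or $S\dg E_8+E_7+2A_2$.

\smallskip\noindent\emph{Case 7: $3$ is critical; there is no $A_2$ and no
$A_5$.} There are two $3$-points among $E_6$, $A_8$, $A_{11}$. If there is an
$A_1$, use $E_6+A_1\to E_8$ or $A_8+A_1\to A_{10}$. If not, the even points
form $D_4$, $D_6$, or $2A_3$. Then either $D_4+A_8\to D_{13}$ applies, or $S$
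degenerates to $E_7+2E_6$ or $2E_6+A_7$.

\smallskip\noindent\emph{Case 8: no critical primes and no $A_5$.}
Any of the following moves will do:
\begin{gather*}
D_{2j}\to D_{2j+1};\qquad D_j+A_{2i-1}\to D_{j+2i}\ \ (j\ge3);\qquad
E_7,\ D_7,\ A_7\to E_8;\\
A_{13}+A_1\to A_{15};\qquad A_{m-1}\to A_m\ \ (m=10,12,16,18).
\end{gather*}
If none applies, all even points are $D_j$ with $j$ odd and $j\ne3,7$. As there
are at least two of them, either $S=2D_9$ or there is a $D_5$. Use
$D_5+A_2\to E_8$ if possible, and $D_5\to E_6$ otherwise. In the latter case,
either $S$ has no $3$-points or $S=2D_5+A_8$.
\end{proof}

The sets $2D_9$ and $2D_7+2A_2$ satisfy~\eqref{eq.adm}. By
Proposition~\ref{prop.move} and Theorem~\ref{th.max}, the admissible sets are
exactly those that degenerate to one of these two or to a set in
Table~\ref{tab.max}. It remains to examine the subgraphs of the two.

Deleting a vertex of $D_9$ gives $A_8$ or $D_j+A_{8-j}$, $2\le j\le8$. Apart
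from $D_8$, each of these degenerates to $E_8+A_2$, $E_6+A_4$, or $A_{10}$, and
adding the other $D_9$ gives a set in Table~\ref{tab.max}. Deleting a vertex of
$D_7$ gives $A_6$ or $D_j+A_{6-j}$, $2\le j\le6$. Apart from $D_4+A_2$, each of
these degenerates to $E_7$ or $A_4+A_3$, and adding
$D_7+2A_2\dg E_8+2A_2$ gives a set in the table. Finally,
$2D_7+A_2+A_1\dg E_8+D_7+A_4$. Thus a subgraph can fail to degenerate to a set
in the table only if it is obtained by replacing $D_9$ with $D_8$, or $D_7$
with $D_4+A_2$. These are the six sets of the theorem.\qed

\subsection{Proof of Theorem~\ref{th.torus}: existence}\label{s.torus}
We first describe the kernel, cf.~\cite{Oka}. Let $\beta\in\discr S$ have order
$3$, and write $S=I+R$, where $I$ consists of the points at which $\beta$ has a
nonzero component. Each component is unique up to a flip, and the shortest
representatives of $\beta$ have square $-\frac23w(I)$. So $\beta$ defines an
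even overlattice without new roots if and only if $3\mid w(I)$ and $w(I)>3$.
Passing to $\beta^\perp/\beta$ lowers the number of generators by at most two,
so that a homological type has $-2\le u_3\le21-3w(S)$. Hence $w(I)=6$, the only
possible $3$-point of $R$ is one $A_2$, and $S$ determines $\beta$ up to a
symmetry. Also,
\begin{equation}\label{eq.u3}
u_3=3-e-\mu(R)-\ell_3(R).
\end{equation}
In particular $\mu(R)\le5$. Since $\mu\le19$, it follows that $\ell_p\le1$ for
$p\ge5$; such primes impose no condition in (N3) and are never critical.

The discriminant form required at $p=3$ is that of the lattice $W_3+\Z_3b$,
where $b=\frac13\sum_{P\in I}f_P$. Unless $I=A_{17}$ or $2A_8$, some product
$b\cdot f_P$ is a unit, and this lattice is the sum of a minimal lattice $W$
and a unimodular plane of determinant $-1$. Then
\[
T_3=W\oplus U_3,\qquad\rank U_3=u_3+2,\quad\det U_3\sim(-1)^{u_3}d_3.
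\]
If $I=A_{17}$ or $2A_8$, the unimodular summand is $\Z_3b$ with $b^2=-2$, so
that $\rank U_3=u_3+1$ and $\det U_3\sim(-1)^{u_3+1}d_3$. For $\mu\le19$ this
rank is positive, except for $2A_8+A_2+A_1$, where it is zero and
$d_3=2\not\sim1$. By (N3), $\M_3(S)\ne\varnothing$ if and only if
\begin{enumerate}
\item[(i)] $w(S)=6$, or $w(S)=7$ and $S$ contains $A_2$;
\item[(ii)] $\mu\le19$, $\delta\le10$, $u_3\ge-2$, and $d_3\sim1$ if $u_3=-2$;
\item[(iii)] $S\ne2A_8+A_2+A_1$.
\end{enumerate}

The sets in Table~\ref{tab.torus} satisfy these conditions. A proper subgraph
of weight $\ge6$ satisfies (ii) by Lemma~\ref{lem.monotone}, and (iii) since
$\mu\le18$. The only set of weight $7$ with $\mu\le18$ and no $A_2$ is
$A_8+2A_5$. It is not such a subgraph, because every set in the table except
$3E_6+A_1$ has a point of rank $2$, $3$, or~$4$. So (i) holds as well.

Conversely, let $S=I+R$ satisfy (i)--(iii). By (ii) and~\eqref{eq.u3}, $R$
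degenerates to $D_5$, $A_4+A_1$, or $A_3+2A_1$ if $e=0$; to $A_4$ or $A_3+A_1$
if $e=1$; to $A_3$ if $e=2$; and to $A_1$ if $e=3$. The set $I$ has $18-\mu(I)$
points of type $A$. Any of them can be merged into one such point, the weights
adding up. If $o$ of them have odd weight, then $\delta(I)=9-o/2$, so
$\delta(R)\le1+o/2$. We reach Table~\ref{tab.torus} as follows.
\begin{itemize}
\item If $\delta(R)\le1$, then $R\dg A_2$. Merge all type $A$ points of $I$.
\item If $\delta(R)=2$, then $o\ge2$. For $R=A_4$ there are at least three
type $A$ points in $I$; keep two of odd weight and merge the others. Otherwise
$R\dg A_3$ or $R=A_2+A_1$; keep one of the least odd weight and merge the
others.
\item If $\delta(R)\ge3$, then $o\ge4$. If $e=0$ and $\delta(R)=3$, then
$I\dg A_8+3A_2$ and $R\dg D_5$ or $A_4+A_1$. Otherwise $S$ degenerates to
$E_6+4A_2+A_3+A_1$ or $6A_2+A_3+2A_1$, and hence to $2E_6+2A_2+A_3$, as
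$2A_2+A_1\dg E_6$.\qed
\end{itemize}

\subsection{The prime 2}
In the rest of the paper $\mu\le18$, and $T$ is the transcendental lattice of a
homological type with kernel $0$ or $\Z/3$. Let $\Xi\subset\{1,3,5,7\}$ be the
set of odd values of $q$ on $T_2$, taken modulo~$8$.

\begin{lemma}\label{lem.2}
One has $|\Xi|=4$, unless $\mu=18$, $\delta=10$, and the even points of $S$ are
as in one of the following cases:
\begin{enumerate}
\item[(a)] one of $D_4$, $D_6$, $D_{12}$, $D_{14}$, or two points of types
$A_3$, $A_{11}$, $D_{\rm odd}$; then $|\Xi|\ge3$;
\item[(b)] two points of types $A_5$, $A_{13}$, $E_7$; then $\Xi$ contains the
three classes $3$, $7$, and $-2-\frac14|\det S|$;
\item[(c)] $A_7$ and one of $A_5$, $A_7$, $E_7$; then $\Xi=\{3,7\}$;
\item[(d)] $A_{15}+A_3$; then $\Xi=\{1,3\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
On a nonzero even unimodular $\Z_2$-lattice, $q$ takes all odd values. So
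assume that $\delta=10$, and hence $\rank W_2=20-\mu\ge2$. A diagonal
coefficient $c_1\equiv1\bmod4$ in~\eqref{eq.W2} gives the four classes $c_0$,
$c_0+4c_1$, $c_1$, $c_1+4c_0$. This settles the sets containing $A_1$, and so
all those containing $A_{15}$ except~(d). In (d), $\det T=-128$ gives $c_0=3$.

The other possible summands of $W_2$ take these values modulo $8$:
\begin{enumerate}
\item $A_3$, $A_{11}$, $D_{\rm odd}$: $0$ and one of $\pm2$;
\item $A_5$, $A_{13}$, $E_7$, either half of $D_6$ or $D_{14}$: $0$, $4$, and
one of $3$, $7$;
\item $A_7$: $0$ and $4$;
\item $D_4$, $D_{12}$: $0$ and $\pm2$; \ $D_8$, $D_{16}$: all even values.
\end{enumerate}
We have $|\Xi|=4$ if $W_2$ takes all even values. This is so if a summand (4)
is accompanied by any other. It is also so if $W_2$ splits into two parts, one
taking a value $\pm2$ and the other the value~$4$. Two summands (2) together
take a value $\pm2$, and among three summands (1) there are two that together
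take the value~$4$. Since $2A_7+A_5$ is already too large, only (a)--(c) remain,
and the values are read off from the list. In (b), the three coefficients of
$T_2$ are $3$ modulo $4$, so that
$c_0+c_1+c_2\equiv c_0c_1c_2-2\equiv-\frac14|\det S|-2\bmod8$.
\end{proof}

\subsection{Components up to conjugation}\label{s.connected}
The lattice $\tilde S_h$ is determined by $S$ and the order of the kernel. By
(N1), a homological type is a lattice $T$ together with a gluing, up to
isomorphism and the symmetries preserving the kernel. An element $g\in\OA$
produces a new pair: the lattice $gT\subset V$ with completions $g_pT_p$, and
the gluing transported by~$g$. By (N2) and the Hasse--Minkowski theorem, all
pairs arise in this way. Let $K\subset\prod O(T_p)$ consist of the elements
acting on $\discr T$ as symmetries preserving the kernel. Then
Proposition~\ref{prop.spinor} identifies the set of components of the stratum
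with $\Gamma/\gamma(K)\Delta_+$, and its quotient by the conjugation with
$G=\Gamma/\gamma(K)\Delta$.

\begin{proposition}\label{prop.connected}
If $S\ne2A_9$, then $G=1$. If $S=2A_9$, then $|G|\le2$.
\end{proposition}

\begin{proof}
If $a\in T_p$ and $q(a)$ is a unit, then $t_a$ acts trivially on the
discriminant, so $\gamma(K)$ contains $(-1,-q(a))\in\Gamma_p$. These elements
generate $\Gamma_p$ if $p$ is odd and not critical, since $U_p$ then represents
all units. They generate $\Gamma_2$ if $|\Xi|\ge3$. We discard all such factors
of $\Gamma$. The spinor norms of flips and swaps are read off from
\S\ref{s.root}.

Let $|\Xi|\ge3$. If no prime is critical, or only $3$, or only $7$, then what
is left is generated by~$\Delta$. This covers the kernel $\Z/3$, for which (c)
and (d) cannot occur. If only $5$ is critical, the quotient by $\Delta$ is
$\{\pm1\}$, via $\chi_5$. Unless $S=2A_9$, there is a point $A_4$, and its flip
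has $\theta=5/2$, $\nu=5$, $\chi_5=-1$.

If $3$ and $5$ are critical, the quotient by $\Delta$ is $\{\pm1\}^2$, via
$(\det g_3\det g_5,\chi_5)$. The flip of $A_4$ maps to $(-1,-1)$, and the flip
of $A_9$ or the swap of $2A_4$ to $(-1,1)$. If $3$ and $7$ are critical, the
quotient is $\{\pm1\}^2$, via $(\det g_3\det g_7,\chi_3\chi_7)$. The flip of
$A_2$ maps to $(-1,1)$ and the swap of $2A_2$ to $(-1,-1)$.

In cases (c) and (d) only $3$ can be critical. If it is not, we are done, as
$\Delta$ and $(-1,-3)$ generate~$\Gamma_2$. If it is, we are in case (c), and
$S$ contains $A_5$ or $2A_2$. The group $\Delta$ and the elements $(-1,-3)$,
$(-1,-7)$ of $\Gamma_2$ generate the kernel of $\chi_2\chi_3$ in
$\Gamma_2\times\Gamma_3$. The flip of $A_5$ or the swap of $2A_2$ has
$\theta=\nu=3$, so that $\chi_2\chi_3=-1$.
\end{proof}

\subsection{The sets in Table~\ref{tab.exc}}\label{s.exceptional}
These sets satisfy~\eqref{eq.adm}. Let the kernel be $0$, and let
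$K_p\subset O(T_p)$ be the subgroup acting trivially on the discriminant.

\begin{lemma}\label{lem.kernel}
For $g\in K_p$, the class $\theta(g)$ is that of a unit. If $p$ is critical, it
is $1$ or~$d_p$. If $p=2$ and $S$ is as in Lemma~\ref{lem.2}(c), it is $1$
modulo~$4$.
\end{lemma}

\begin{proof}
By (N1), $g$ extends by the identity to $L_p$, and $O(L_p)$ is generated by
reflections $t_a$ with $q(a)$ a unit \cite[\S4]{Kneser}. This proves the first
assertion.

Let $\Z_pf$ be an orthogonal summand of $T_p$ such that $s=q(f)$ is divisible
by $p$, or by $4$ if $p=2$. Then $gf=f+2sy$ with $y\in T_p$. The vector
$v=\frac12(f+gf)=f+sy$ has $v^2=v\cdot f=\epsilon f^2$, where
$\epsilon\equiv1\bmod s$. Hence $t_v(x)\equiv t_f(x)\bmod T_p$ for all
$x\in T_p^\vee$. It follows that $t_ft_vg$ lies in $K_p$, fixes $f$, and has
spinor norm $\epsilon\theta(g)$. We may therefore replace $T_p$ with $f^\perp$
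and repeat.

For a critical $p$ we arrive at $U_p$, which is zero or is generated by a
vector with $-q=d_p$. In case (c) we arrive at a diagonal form $q$ with one or
two coefficients, each $3$ modulo~$4$. For a basis vector $f$ we have
$gf=f+2y$ and $q(f)=q(y)+q(f+y)$. According to which term is odd, we replace
$g$ with $t_yg$ or $t_ft_{f+y}g$, which fixes~$f$. So $g$ is a product of
reflections $t_a$ with $q(a)$ odd, and $-q(a)\equiv1\bmod4$ for each of them.
\end{proof}

Let $S$ be a set in Table~\ref{tab.exc} for which a prime $p$ is shown. We
claim that $\chi_p=1$ on $K$. For odd $p$, the prime is critical and
$d_p\sim1$: it equals $1$, $-2$, $-8$, or $-14$ for $p=3$, it equals $1$ for
$p=5$, and it is a power of $2$ for $p=7$. By Lemma~\ref{lem.kernel},
$\chi_p=1$ on the elements acting trivially on $\discr T$. It remains to check
one lift of each generating symmetry. For $p=7$, the classes $\theta(g_7)$ and
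$\nu(g)$ involve only the primes $2$ and $7$, and $2$ is a square modulo~$7$.
For the other primes, \S\ref{s.root} gives
\[
\begin{array}{c|ccc|cc}
&\multicolumn{3}{c|}{p=2}&\multicolumn{2}{c}{p=5}\\
&\text{flip }A_7&\text{swap }2A_7&\text{flip }A_4
&\text{flip }A_9&\text{swap }2A_9\\\hline
\theta(g_p)&-28&-56&1&5&10\\
\nu(g)&1&2&5&5&10
\end{array}
\]
\[
\begin{array}{c|cccccc}
p=3&\text{flip }A_5&\text{flip }E_6&\text{flip }A_{11}&\text{swap }2A_5
&\text{flip }A_6&\text{flip }A_7\\\hline
\theta(g_3)&3&-3/2&6&6&1&1\\
\nu(g)&3&3&6&6&7&1
\end{array}
\]
In every column $\chi_p=1$, which proves the claim. Since $\chi_p=1$ on
$\Delta_+$ as well, $\M_1(S)$ is disconnected. For $p\ne5$,
Proposition~\ref{prop.connected} gives $(r,c)=(0,1)$. For $S=2A_9$, the
character $\chi_5$ is trivial on $\Delta$ and identifies $G$ with $\{\pm1\}$.
We show in \S\ref{s.real.main} that both classes contain real curves, whence
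$(r,c)=(2,0)$.

Finally, $A_7+A_6+A_5$ has no critical primes, and $\Gamma_2$ is generated by
$(-1,-3)$, $(-1,-7)$, and the image $(1,7)$ of the flip of $A_6$. Hence
$(r,c)=(1,0)$.

\section{Real structures}\label{S.real}

\subsection{Real sextics}

\begin{lemma}[cf.~\cite{AD}]\label{lem.Torelli}
Let $a\in T$, $a^2>0$. Assume that $t_a$ preserves $T$ and acts on $\discr T$
as a symmetry $s$ that preserves the kernel and has $s^2=1$. Then the
homological type is that of a real sextic.
\end{lemma}

\begin{proof}
We use the standard theorems on $K3$-surfaces, see~\cite{Huybrechts}. By (N1),
the maps $-s$, $h\mapsto-h$, and $-t_a$ define an involution $\sigma$ of~$L$.
Choose a generic $a'\in T\otimes\R$ with $a\cdot a'=0$ and $a'^2=a^2$. By the
surjectivity of the period map, $\omega=a+ia'$ is the period of a marked
$K3$-surface $X$, with Picard lattice $\tilde S_h$. Let $\rho\in S\otimes\Q$
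have product $1$ with each vertex of the Dynkin graph, and let
$\kappa=h+\varepsilon\rho$ with $\varepsilon>0$ small. After changing the
marking by a sign and reflections in roots of $\tilde S_h$, the class $\kappa$
is K\"ahler and $h$ is nef. Then $|h|$ maps $X$ onto $\PP^2$ with degree two,
and the branch sextic has the given homological type.

We have $\sigma\omega=\bar\omega$ and $\sigma\kappa=-\kappa$. By the Torelli
theorem for $X$ and its conjugate, $\sigma$ is induced by a unique
anti-holomorphic automorphism, which is therefore an involution. As
$\sigma h=-h$, it descends to a real structure on $\PP^2$ preserving the
sextic. In suitable coordinates, this is the standard conjugation.
\end{proof}

\subsection{Reflections}
Call a positive integer $k$ \emph{feasible at $p$} in each of the following
situations:
\begin{enumerate}
\item[(F1)] $p\nmid2k$ and $U_p$ represents $2k$. This holds if $p$ is not
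critical. If \eqref{eq.Tp} applies and $u_p=1$, it means that $-kd_p\sim1$.
\item[(F2)] $p=2$ and $k\bmod8\in\Xi$.
\item[(F3)] $p=2$, and either $k\equiv2\bmod4$ and $S$ is as in
Lemma~\ref{lem.2}(a), or $k=6$ and $S$ contains $D_j$ with $2\le j\le5$.
\item[(F4)] $p=3$, and $k\in\{3,30\}$ and $S$ contains $A_2$ or $2E_6$; or
$k\in\{6,15\}$ and $S$ contains $A_5$, $E_6$, or $2A_2$; or $k=9$ and $S$
contains $A_8$. For the kernel $\Z/3$ we allow only $A_2$ in $R$ and $2A_2$
in~$I$.
\item[(F5)] $p=5$, and $k\in\{10,15\}$ and $S$ contains $A_4$; or
$k\in\{5,30\}$ and $S$ contains $A_9$ or $2A_4$.
\end{enumerate}

\begin{proposition}\label{prop.feasible}
If some $k$ is feasible at all primes, the stratum contains a real curve.
\end{proposition}

\begin{proof}
We first find $a_p\in T_p$ with $a_p^2=2k$ whose reflection preserves $T_p$
and acts on its discriminant as a symmetry $s_p$. It suffices to get
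$a_p^2=2k$ up to the square of a unit. In (F1) and (F2), $s_p=1$.

In (F4) and (F5), take $f_P$ for a single point and $f_P-f_Q$ for a pair, so
that $s_p$ is a flip or a swap. In the order listed, the squares are $-3$, $6$;
$-6$, $3$, $-6$; $-9$ for $p=3$, and $-5$; $-10$, $-10$ for $p=5$, as required.
For the kernel $\Z/3$, the two allowed vectors are orthogonal to $b$ and split
off $W_3+\Z_3b$, so that they may be taken in the minimal lattice~$W$.

In (F3), let $f$ be the vector of \S\ref{s.root} that gives the flip of $D_j$.
For $a\in f+2T_2$, the number $a^2/4$ is odd and $a\cdot T_2\subset2\Z_2$. So
$t_a$ preserves $T_2$ and acts on the discriminant as
$x\mapsto x-(x\cdot f)f/2$, which is the flip. Adding $2f_0$ to a vector of
$W_2$ adds $6$ to $a^2/4$ modulo~$8$. With this remark, \eqref{eq.W2} shows
that $a^2/4$ takes all odd classes if $j$ is even. If $j$ is odd, it takes the
values $j+2q(y)$, $y\perp f$. These include $j$ and $j+6$, and hence the class
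$3$ if $j\le5$. In case (a), $q(y)$ takes all values modulo~$4$.

Each $s_p$ acts trivially on the other primary parts of the discriminant, and
different $s_p$ move different points. Thus $s=\prod s_p$ has $s^2=1$. By the
Hasse--Minkowski theorem, there is $a\in V$ with $a^2=2k$. For almost all $p$
we may take $a_p=a$, and Witt's theorem gives $g\in\OA$ with $g_pa_p=a$ for
all~$p$. Now Lemma~\ref{lem.Torelli} applies to $gT$.
\end{proof}

\subsection{End of the proof of Theorem~\ref{th.main}}\label{s.real.main}
Let $S$ be admissible and $\mu\le18$. Assume that $S=2A_9$ or $S$ is not in
Table~\ref{tab.exc}. The first applicable line below gives an odd $k$ that is
feasible at all odd primes.
\[
\begin{array}{l|l|c}
\text{critical primes}&\text{condition}&k\\\hline
\text{none}&&1\\\hline
3&S\text{ contains $A_2$ or $2E_6$}&3\\
&S\text{ contains }A_8&9\\
&S=E_6+D_7+A_5\quad(d_3=-4)&1\\
&S=E_6+A_5+A_4+A_3&15\\\hline
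5&S=A_{14}+A_4\quad(d_5=1)&1\\
&\text{otherwise}&5\\\hline
3\text{ and }5&S=A_8+2A_4+A_2\quad(d_5=27)&3\\
&\text{otherwise}&15\\\hline
7,\text{ or $3$ and $7$}&d_7\not\sim1&1\\
&d_7\sim1\text{ and $S$ contains }A_2&3
\end{array}
\]
Feasibility is immediate from Lemma~\ref{lem.critical}. (If both $3$ and $7$
are critical, then $d_7=36$.) We must check that the blocks for $3$ and for $7$
are exhaustive.

Let only $3$ be critical, and let $S$ contain none of $A_2$, $A_8$, $2E_6$. If
$\ell_3\ge3$, then $\delta\le10$ and $u_3\le1$ force $S=E_6+2A_5+A_1$.
Otherwise $\mu=18$ and $\ell_2\le2$. Then $S$ is $E_8+2A_5$, $E_6+A_{11}+A_1$,
or $E_6+A_5+R$ with $R=E_7$, $D_7$, $A_7$, $A_6+A_1$, or $A_4+A_3$. All of these
but the two displayed above are in Table~\ref{tab.exc}. Next, let $S=2A_6+R$,
where $R$ has rank $6$ and contains no $A_2$. Since $\ell_2\le2$, either $S$ is
in Table~\ref{tab.exc} or $R=E_6$, $A_5+A_1$, or $A_4+2A_1$. The corresponding
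values $d_7=3$, $12$, $20$ are not squares modulo~$7$.

If $|\Xi|=4$, the chosen $k$ is also feasible at $2$. We go through the other
cases of Lemma~\ref{lem.2}.

\smallskip\noindent\emph{Case \textup{(a)}.}
We use (F3). If no prime is critical, take $k=2$. If only $5$ is, take $k=10$.
If $3$ and $5$ are, then $S$ contains $2A_4+A_2$, and we take $k=30$. If $7$ is
critical, then $S=2A_6+D_4+A_2$ and $d_7=12$; take $k=2$. Let only $3$ be
critical. If $S$ contains $E_6$ or $2A_2$, take $k=6$. Otherwise the $3$-points
are $A_8+A_2$ or $A_{11}+A_2$, and $u_3=1$. Then either $2$ is feasible at $3$,
or both $1$ and $3$ are. In the latter case one of them lies in $\Xi$, as
$|\Xi|\ge3$.

\smallskip\noindent\emph{Cases \textup{(b)} and \textup{(c)}.}
Here $3$ and $15$ are feasible at~$2$. The even points have total rank $\ge10$,
so $7$ is not critical, and $5$ is critical only for $2A_5+2A_4$, where $k=15$.
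There is no $A_8$, since $A_8+2A_5$ violates~\eqref{eq.adm} at $p=3$. So the
table gives $k=3$ or $15$ whenever there is a critical prime. If there is none,
then in case (c) the set is $A_7+A_6+A_5$, $E_7+A_7+A_4$, or $2A_7+A_4$, and
these have been excluded. In case (b) it is $A_{13}+A_5$, $E_7+A_6+A_5$, or
$2E_7+A_4$. For these, $\frac14|\det S|\equiv5\bmod8$, so $k=1$ lies in $\Xi$.

\smallskip\noindent\emph{Case \textup{(d)}.}
No prime is critical, and $k=1$ lies in $\Xi$.

\smallskip
Thus $\M_1(S)$ contains a real curve. If $S\ne2A_9$, it is connected up to
conjugation by Proposition~\ref{prop.connected}, and hence connected.

For $S=2A_9$ we have found a lattice $T$ with a vector $a$, $a^2=10$, as in
Lemma~\ref{lem.Torelli}. Change the gluing at the prime $2$ only, by the
reflection in $f_P-f_Q\in T_2$. This element of $\OA$ has $\nu=2$ and
$\chi_5=-1$, so we obtain the other homological type. Since $t_a$ acts
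trivially on $\discr T_2$, Lemma~\ref{lem.Torelli} still applies. Together with
Theorem~\ref{th.max}, \S\ref{s.exist}, and \S\ref{s.exceptional}, this proves
the theorem.\qed

\subsection{End of the proof of Theorem~\ref{th.torus}}\label{s.real.torus}
Let $S=I+R$ be as in \S\ref{s.torus}, with $\mu\le18$. By
Propositions~\ref{prop.connected} and~\ref{prop.feasible}, it suffices to find
a $k$ feasible at all primes. Only $3$ can be critical, and cases (c), (d) of
Lemma~\ref{lem.2} do not occur. Note that $I$ contains $2A_2$ if it has at
least four points.

Suppose that $R$ contains $A_2$ or $A_4$. By~\eqref{eq.u3} its other points are
of type $A_1$, so case (a) does not occur and $3,7\in\Xi$. For $A_2$, take
$k=3$. For $A_4$ we have $\mu(I)\le14$, so $I$ has at least four points; take
$k=15$.

Otherwise all points of $R$ are among $A_1$, $A_3$, $D_4$, $D_5$. Case (b) does
not occur, as it would give $R=0$ and $\delta\le9$. If $3$ is not critical,
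take $k=2$ in case (a) and $k=1$ otherwise. If $3$ is critical, then
$\rank W\ge n-1\ge2$, so $I$ has at least four points and $e\le2$. By
\eqref{eq.u3}, $\mu(R)\ge4-e\ge2$. Hence $R$ contains $D_j$ with $2\le j\le5$,
and we take $k=6$.\qed

\begin{thebibliography}{99}

\bibitem{AD} A.~Akyol and A.~Degtyarev, \emph{Geography of irreducible plane
sextics}, Proc. Lond. Math. Soc. (3) \textbf{111} (2015), 1307--1337;
arXiv:1406.1491.

\bibitem{JAG} A.~Degtyarev, \emph{On deformations of singular plane sextics},
J. Algebraic Geom. \textbf{17} (2008), 101--135.

\bibitem{Oka} A.~Degtyarev, \emph{Oka's conjecture on irreducible plane
sextics}, J. Lond. Math. Soc. (2) \textbf{78} (2008), 329--351.

\bibitem{GA1} \c{C}.~G\"une\c{s} Akta\c{s}, \emph{Real representatives of
equisingular strata of simple quartic surfaces}, arXiv:1810.05442.

\bibitem{GA2} \c{C}.~G\"une\c{s} Akta\c{s}, \emph{Real structures in the moduli
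of projective models of $K3$-surfaces}, arXiv:2608.05941.

\bibitem{Huybrechts} D.~Huybrechts, \emph{Lectures on $K3$ surfaces}, Cambridge
University Press, 2016.

\bibitem{Kneser} M.~Kneser, \emph{Quadratische Formen}, Springer, 2002.

\bibitem{MM} R.~Miranda and D.~R. Morrison, \emph{The number of embeddings of
integral quadratic forms. I, II}, Proc. Japan Acad. Ser. A \textbf{61} (1985),
317--320, and \textbf{62} (1986), 29--32; \emph{Embeddings of integral
quadratic forms}, manuscript, 2009.

\bibitem{Nikulin} V.~V. Nikulin, \emph{Integral symmetric bilinear forms and
some of their applications}, Math. USSR-Izv. \textbf{14} (1980), 103--167.

\bibitem{OP} M.~Oka and D.~T. Pho, \emph{Classification of sextics of torus
type}, Tokyo J. Math. \textbf{25} (2002), 399--433.

\bibitem{OMeara} O.~T. O'Meara, \emph{Introduction to quadratic forms},
Springer, 1963.

\bibitem{Persson} U.~Persson, \emph{Double sextics and singular $K$-$3$
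surfaces}, Lecture Notes in Math. 1124, Springer, 1985, 262--328.

\bibitem{Shimada} I.~Shimada, \emph{On the connected components of the moduli
of polarized $K3$ surfaces}, preprint, 2007.

\bibitem{Elliptic} I.~Shimada, \emph{Connected components of the moduli of
elliptic $K3$ surfaces}, arXiv:1610.04706.

\bibitem{Urabe} T.~Urabe, \emph{Combinations of rational singularities on plane
sextic curves with the sum of Milnor numbers less than sixteen}, Banach Center
Publ. \textbf{20} (1988), 429--456.

\bibitem{Yang} J.-G. Yang, \emph{Sextic curves with simple singularities},
Tohoku Math. J. (2) \textbf{48} (1996), 203--227.

\end{thebibliography}

\end{document}
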